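# A carousel rule in every dimension, and the smallest convex geometries not representable by balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaricheva and Bolat proved that discs in the plane obey a weak carousel rule, and deduced that a five-element convex geometry cannot be represented by discs. We prove a carousel rule for balls in every dimension d ≥ 2. We show that the smallest convex geometry representable by balls in no dimension has exactly six elements, and that there are infinitely many minimal such geometries. We also give an eight-element example of convex dimension 3. In the plane we prove the sharp quantitative form of the weak carousel rule.

## 1. Introduction

A *convex geometry* is a finite set E with a closure operator cl such that cl(∅) = ∅ and anti-exchange holds: for distinct x, y ∉ cl(W), we never have both x ∈ cl(W ∪ y) and y ∈ cl(W ∪ x). It is *atomistic* if all singletons are closed. Its *restriction* to F ⊆ E has closure cl(W) ∩ F. An element v is *extreme* if v ∉ cl(E ∖ v).

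We use the following standard facts [9].

- E is the closure of its extreme elements.
- Any nonempty family of linear orders on E *generates* a convex geometry, in which v ∉ cl(W) exactly when some order puts v above all of W.
- Every convex geometry is generated by its *compatible* orders, those whose down-sets are all closed.

The least number of generating orders is the *convex dimension*.

For a family W of convex sets, [W] denotes the convex hull of its union. A geometry is *represented by balls in ℝᵈ* if its elements can be identified with closed balls, possibly of radius 0, so that v ∈ cl(W) if and only if v ⊆ [W]. It is *ball-representable* if this is possible for some d.

### Previous results

Czédli [6] represented all geometries of convex dimension at most 2 by discs. Adaricheva and Bolat [2] proved the *weak 2×3 carousel rule*: if two discs lie in the hull of three discs, then one of the two lies in the hull of the other and two of the three. This excludes a five-element geometry from the plane. Further planar obstructions appear in [3, 4, 11].

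Czédli and Kurusa [8] treated two homothetic sets in a triangle. Song [13] proved that if two positive homothets of a planar convex body lie in the hull of n ≥ 3 further ones, then one lies in the hull of the other and n − 1 of the n. The direct analogue for balls in ℝ³ is false [7]. Song asks whether homothety can be weakened, and whether some analogous rule holds in dimensions d ≥ 3.

Adaricheva and Bolat asked whether every convex geometry is ball-representable. Adaricheva, Agarwal and Nevo [1] answered in the negative, even for convex dimension 3, using the Ramsey-theoretic theorem of Felsner, Fishburn and Trotter on sphere orders [10]. They asked for the least size ρ of a counterexample of convex dimension 3, and gave no explicit upper bound. Recently Meyer [12] proved that the Boolean lattice B₆ is not a sphere order. Its down-sets form an explicit non-representable geometry on 64 elements.

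### New results

**Theorem A (alternating carousel rule).** Let d, k ≥ 2, and let x, y, s₁, …, s₂ₖ be balls in ℝᵈ, with indices modulo 2k. Suppose that x ⊆ [sᵢ, sᵢ₊₁] for all odd i and y ⊆ [sᵢ, sᵢ₊₁] for all even i. Then some [sᵢ, sᵢ₊₁] contains both x and y.

**Theorem B.** The smallest convex geometry that is not ball-representable has exactly six elements. More precisely:

1. Every convex geometry with at most five elements is represented by balls in ℝ⁴.
2. For every even n ≥ 6 there is an atomistic n-element convex geometry that is not ball-representable, although all its proper restrictions are.

In particular, no finite list of forbidden restrictions characterizes ball-representability.

**Theorem C.** There is an eight-element convex geometry of convex dimension 3 that is not ball-representable. Hence 6 ≤ ρ ≤ 8.

Write $h_v$ for the support function of a compact convex set v.

**Theorem D.** Let x, y and the members of an n-element family S be nonempty compact convex sets in the plane, with x, y ⊆ [S]. Suppose that $\{u\in \mathbb S^1: h_v(u)>h_w(u)\}$ is connected or empty whenever v ∈ {x, y} and w ∈ S ∪ {x, y}. Then there are T, T′ ⊆ S with

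$$x\subseteq[T\cup\{y\}],\qquad y\subseteq[T'\cup\{x\}],\qquad |T\cap T'|\le2 .$$

Thus one of x, y lies in the hull of the other and at most ⌊n/2⌋ + 1 members of S. For every n ≥ 3 this bound is best possible, even for discs.

The hypothesis of Theorem D holds for discs and for positive homothets of a convex body. So it contains the main theorem of [2], and it replaces the n − 1 of [13] by the optimal number.

A geometry represented by intervals in ℝ¹ has at most two extreme elements. Our counterexamples have at least three, so **we assume d ≥ 2 throughout**.

## 2. Tangent lengths and the proof of Theorem A

As is usual for sphere orders [5, 12], identify the ball with centre o and radius r with the vector v = (o, r) ∈ ℝᵈ⁺¹. Put

$$h_v(u)=\langle o,u\rangle+r,\qquad Q(v)=|o|^2-r^2 .$$

Then v ⊆ [W] if and only if $h_v\le\max_{w\in W}h_w$ on the unit sphere.

For arbitrary vectors, write v ≤ w if $h_v\le h_w$ on the sphere. This order respects addition and positive scaling, and for balls it is inclusion. Two vectors are comparable exactly when Q(v − w) ≤ 0. For non-nested balls put

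$$\tau(v,w)=\sqrt{Q(v-w)},\qquad \Delta(a,v,b)=\tau(a,v)+\tau(v,b)-\tau(a,b).$$

The number τ is the classical length of a common outer tangent segment.

**Lemma 1.** For balls a, b, v we have v ⊆ [a, b] if and only if v ≤ λa + (1 − λ)b for some λ ∈ [0, 1].

*Proof.* Sufficiency is clear. Suppose v ⊆ [a, b]. Then the set

$$U=\{u\in\mathbb R^d: h_v(u)>h_a(u),\ h_v(u)>h_b(u)\}$$

misses the unit sphere. Since d ≥ 2, there is e ≠ 0 with $\langle o_v-o_a,e\rangle=0$ and $\langle o_v-o_b,e\rangle\ge0$. With each of its points, U contains the ray from that point in direction e. So U misses the whole unit ball.

The image of the unit ball under the affine map $(h_a-h_v,\,h_b-h_v)$ is therefore a convex set disjoint from the open negative quadrant. A separating line gives λ. ∎

**Lemma 2.** Let a, b, v be pairwise non-nested balls. If v ⊆ [a, b], then Δ(a, v, b) ≤ 0. If v ⊄ [a, b], then Δ(a, v, b) > 0, provided that some ball w satisfies one of the following:

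- (α) w ⊆ [a, b], w ⊄ [a, v] and w ⊄ [v, b];
- (β) v ⊆ [w, a], v ⊆ [w, b] and v ⊄ w.

*Proof.* Put A = τ(a, v), B = τ(b, v), L = τ(a, b) and z = λa + (1 − λ)b. Then

$$
\begin{aligned}
Q(z-v)&=\lambda A^2+(1-\lambda)B^2-\lambda(1-\lambda)L^2\\
&=(\lambda A-(1-\lambda)B)^2+\lambda(1-\lambda)\big((A+B)^2-L^2\big).
\end{aligned}
$$

Since A, B > 0, it follows that Δ(a, v, b) ≤ 0 if and only if v is comparable with z for some λ ∈ [0, 1]. Together with Lemma 1, this proves the first assertion.

Now suppose that v ⊄ [a, b] and Δ(a, v, b) ≤ 0. Then z ≤ v for some λ. We show that both (α) and (β) are impossible.

Under (α), Lemma 1 gives w ≤ z′ for a point z′ of the segment from a to b. This z′ is a convex combination of a and z, or of z and b. Replacing z by v shows that w ⊆ [a, v] or w ⊆ [v, b], a contradiction.

Under (β), translate in ℝᵈ⁺¹ so that v = 0. Since v is contained in none of a, b, w, Lemma 1 gives μ, ν > 0 with a + μw ≥ 0 and b + νw ≥ 0. Hence (λμ + (1 − λ)ν)w ≥ −z ≥ 0. This says v ⊆ w, a contradiction. ∎

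**Proof of Theorem A.** Call [sᵢ, sᵢ₊₁] an odd or even *side* according to the parity of i. Suppose that no side contains both x and y. Every sᵢ lies on one side of each parity, so

$$y\not\subseteq[s_i,x]\quad\text{and}\quad x\not\subseteq[s_i,y]\qquad\text{for all } i.\tag{1}$$

In particular, no sᵢ contains x or y. Hence consecutive balls sᵢ, sᵢ₊₁ are non-nested.

Nor is sᵢ contained in x. Otherwise, let [sᵢ, s′] be the odd side at sᵢ. Lemma 1 gives x ≤ λsᵢ + (1 − λ)s′ ≤ λx + (1 − λ)s′ with λ < 1, so x ⊆ s′, which we have excluded. Likewise sᵢ ⊄ y.

For odd i, apply Lemma 2, using (1) and condition (α) with w = x. We obtain

$$\Delta(s_i,x,s_{i+1})\le0<\Delta(s_i,y,s_{i+1}).$$

Put δᵢ = τ(sᵢ, x) − τ(sᵢ, y). Then δᵢ + δᵢ₊₁ < 0 for odd i. Symmetrically, δᵢ + δᵢ₊₁ > 0 for even i. So δ₁ + ⋯ + δ₂ₖ is both negative and positive, a contradiction. ∎

## 3. Proof of Theorem C

Consider the geometry generated by the following three orders, listed from top to bottom:

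$$
\begin{array}{c|cccccccc}
0& a_1&b_2&a_2&p&b_1&q&a_0&b_0\\
1& a_2&b_0&a_0&p&b_2&q&a_1&b_1\\
2& a_0&b_1&a_1&p&b_0&q&a_2&b_2
\end{array}
$$

It has three extreme elements, so its convex dimension is exactly 3. Adding 1 to all indices modulo 3 permutes the orders, and is therefore an automorphism.

Suppose the geometry is represented by balls. The table shows that p, q is the only nested pair, and that

$$b_1\subseteq[a_0,p],\qquad q\subseteq[a_0,b_1],\qquad q\subseteq[a_1,a_0],\qquad q\subseteq[a_1,b_0].$$

It also gives the following non-inclusions.

- Order 0 gives q ⊄ [a₀, b₀] and b₁ ⊄ [a₀, b₀].
- Order 1 gives b₀ ⊄ [a₀, p] and q ⊄ a₁.
- Order 2 gives b₁ ⊄ [b₀, p].

By Lemma 2,

$$\Delta(a_0,b_1,p)\le0,\quad \Delta(a_0,q,b_1)\le0,\quad \Delta(a_0,b_0,p)>0,\quad \Delta(a_0,q,b_0)>0 .$$

The third inequality uses (α) with w = b₁. The fourth uses (β) with w = a₁.

Put Lᵢ = τ(q, bᵢ) + τ(bᵢ, p). Then

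$$\Delta(a_0,b_i,p)+\Delta(a_0,q,b_i)=L_i+\tau(a_0,q)-\tau(a_0,p),$$

so L₁ < L₀. The same argument with shifted indices gives L₂ < L₁ and L₀ < L₂, a contradiction. Thus ρ ≤ 8. The bound ρ ≥ 6 follows from Theorem B(1). ∎

## 4. Constructing representations

### 4.1 Quadratic models

A *model* on E is a family of distinct functions

$$f_v(\xi)=\alpha_v|\xi|^2+\langle \ell_v,\xi\rangle+\beta_v\qquad(\xi\in\mathbb R^3,\ v\in E),$$

with closure defined by v ∈ cl(W) if and only if $f_v\le\max_{w\in W}f_w$ everywhere. Two such functions agree only on a nowhere dense set. So this closure is the convex geometry generated by the strict orders in which the values $f_v(\xi)$ occur.

*Every model is represented by balls in ℝ⁴.* Indeed, the stereographic map u(ξ) = (2ξ, |ξ|² − 1)/(1 + |ξ|²) has dense image in the unit sphere of ℝ⁴, and

$$\frac{f_v(\xi)}{1+|\xi|^2}=\Big\langle \tfrac12(\ell_v,\ \alpha_v-\beta_v),\,u(\xi)\Big\rangle+\frac{\alpha_v+\beta_v}{2}.$$

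Adding one large constant to all the right-hand sides makes them support functions of balls.

Given a geometry to be modelled, let S be its set of extreme elements, and call the other elements *inner*. For s ∈ S, T ⊆ S and inner v, put

$$N^v_s=\{\xi: f_s(\xi)<f_v(\xi)\},\qquad N^v_T=\bigcap_{s\in T}N^v_s .$$

For a set W of inner elements, the model has v ∉ cl(T ∪ W) exactly when $f_v$ exceeds all $f_w$, w ∈ W, at some point of $N_T^v$.

Besides getting these relations right, we must make each s ∈ S *exposed*, meaning that $f_s$ is strictly the largest function somewhere. Letting ξ tend to infinity in suitable directions gives a sufficient condition:

**(E)** All s ∈ S are exposed if the inner functions are affine, $f_s=|\xi-o_s|^2+\text{const}$ for s ∈ S, and the $o_s$ are distinct vertices of their convex hull.

### 4.2 Two inner elements

Suppose that the inner elements are x and y. Define the *state* σ(T) of T ⊆ S as follows.

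| State | Condition |
|---|---|
| 1 | x, y ∈ cl(T) |
| X₂ | x ∈ cl(T) and y ∉ cl(T) |
| X₁ | x, y ∉ cl(T) and x ∈ cl(T ∪ y) |
| Y₂, Y₁ | as X₂, X₁, with x and y exchanged |
| 0 | x ∉ cl(T ∪ y) and y ∉ cl(T ∪ x) |

By anti-exchange, exactly one state applies. The map σ determines the geometry. It is monotone for the partial order given by the two chains 0 < X₁ < X₂ < 1 and 0 < Y₁ < Y₂ < 1. Also σ(S) = 1 and σ(∅) ∈ {0, X₁, Y₁}.

**Lemma 3.** Let $o_s\in\mathbb R^3$ (s ∈ S) have pairwise distances at least 2. Let g be a nonzero affine function, and let $\theta_s\in\mathbb R$. Put

$$f_x=-\kappa g,\qquad f_y=\kappa g,\qquad f_s=|\xi-o_s|^2-1+\kappa\theta_s .$$

For all sufficiently small κ > 0, the following hold.

1. The set {s} has state 0 if g changes sign in the open unit ball about $o_s$. It has state X₁ if g > 0 on the closed unit ball about $o_s$.
2. Suppose $|o_s-o_{s'}|=2$. Let p be the midpoint, γ = g(p) and $\omega=(\theta_s+\theta_{s'})/2$.
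   - If γ > 0, then {s, s′} has state X₁ for ω < −γ, state X₂ for |ω| < γ, and state 1 for ω > γ.
   - If γ < 0, the same holds with |γ| for γ and Y for X.
   - If γ = 0, ω < 0, and g is nonconstant on the plane bisecting the two centres, then {s, s′} has state 0.
3. Every other subset of S with at least two elements has state 1.

*Proof.* The set $N_s^y$ is the open ball with centre $o_s+\kappa\nabla g/2$ and radius

$$1+\kappa\,(g(o_s)-\theta_s)/2+O(\kappa^2).$$

The same holds for $N^x_s$ with −g in place of g. Both balls tend to the unit ball about $o_s$, and $f_y>f_x$ exactly where g > 0. This gives (1). It also gives (3), because the closed unit balls concerned have no common point.

In (2), the two y-balls have centres at distance 2, and their radii sum to 2 + κ(γ − ω) + O(κ²). For the x-balls the sum is 2 + κ(−γ − ω) + O(κ²). This decides which of the two intersections are nonempty. A nonempty intersection shrinks to p as κ → 0, which settles the case γ ≠ 0.

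For γ = 0, use the identity

$$\tfrac12(f_s+f_{s'})=|\xi-p|^2+\kappa\omega. \tag{2}$$

The plane $f_s=f_{s'}$ is parallel to the bisecting plane, at distance O(κ) from it. So it contains a point p + O(κ) at which g = 0. By (2), at this point $f_s=f_{s'}<0=f_x=f_y$. Both intersections contain a neighbourhood of the point, so both meet {g > 0} and {g < 0}. The state is therefore 0. ∎

### 4.3 Proof of Theorem B(2)

Let k ≥ 2 and E = {x, y, s₁, …, s₂ₖ}. Call {sᵢ, sᵢ₊₁} an odd or even side as before. Obtain cl(W) from W by

- adding x if W contains two of the sᵢ that do not form an even side;
- adding y if W contains two of the sᵢ that do not form an odd side.

This is a closure operator with closed singletons. Anti-exchange holds because no sᵢ is ever added, while x and y never cause anything to be added.

Sets of at most one sᵢ have state 0. Odd sides have state X₂, even sides have state Y₂, and all other sets have state 1. By Theorem A, this geometry is not ball-representable.

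It remains to model the geometry after deleting any one element.

To delete y, take $f_x=0$ and $f_s=|\xi-o_s|^2-1$, with distinct centres on a large circle. Put the two ends of each even side close together, and all other pairs far apart. Deleting x is symmetric.

If we delete some sⱼ, the remaining sides form a path. Start with 2k − 1 consecutive vertices of a horizontal regular 2k-gon of side 2. Give them heights of size O(ε) whose sum is ε on each odd side and −ε on each even side. This is possible on a path. Adjust the horizontal positions slightly so that consecutive distances are again exactly 2.

For small ε, all other distances exceed 2 and the centres remain in convex position. Lemma 3, with g = ξ₃ and all $\theta_s=0$, gives the required states. In all these constructions (E) applies. ∎

## 5. Proof of Theorem B(1)

It suffices to treat |E| = 5 with |S| ≥ 2. A smaller geometry becomes one of these after adjoining elements that take part in no nontrivial closure relation. If |E| = 5 and S = {a}, represent E ∖ a and take for a a very large ball containing the rest.

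If |S| = 5, take five points in convex position. Three cases remain.

### 5.1 Four extreme elements

Let S = {1, 2, 3, 4}, and let x be the inner element. The simplicial complex K = {T ⊆ S : x ∉ cl(T)} does not contain S.

Take $f_x=0$ and $f_s=|\xi-o_s|^2+\beta_s$. By (E), we need four open balls with affinely independent centres and with nerve K. Empty balls are allowed, by taking $\beta_s\ge0$. At the end of each construction below, make the balls of non-vertices of K empty.

If K has no triangle, take unit balls at the vertices of a nearly regular tetrahedron. Make an edge slightly shorter than 2 if it belongs to K, and slightly longer otherwise.

If K has all four triangles, take equal balls at the vertices of a regular tetrahedron. Choose the radius strictly between the circumradius of a face and that of the tetrahedron.

Otherwise, label so that 124 ∈ K and 123 ∉ K. Realize the edges of K among 1, 2, 3 by unit balls at the vertices of a triangle with sides close to 2. Each nonempty pairwise intersection is a tiny set around the corresponding midpoint mᵢⱼ. After exchanging 1 and 2 if necessary, choose the fourth ball from this table.

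| Faces of K | Centre | Radius |
|---|---|---|
| 134, 234 ∈ K | m₁₂ | 3/2 |
| 134 ∈ K, 234 ∉ K | o₁ | 3/2 |
| 134, 234 ∉ K, 34 ∈ K | m₁₂ | 9/10 |
| 34 ∉ K | m₁₂ | 1/2 |

These choices work because the midpoints are at mutual distance about 1, and each vertex is at distance about √3 from the opposite midpoint. Finally, move the fourth centre slightly out of the plane.

### 5.2 Three extreme elements

Let S = {a, b, c}. We must realize a given state map σ.

**Case I: up to exchanging x and y, all singletons have states in {0, X₁, X₂}.**

Let the $o_s$ form a horizontal equilateral triangle of side 2. If σ(∅) = X₁, let g ≡ 3/2.

If σ(∅) = 0, set $g(o_s)=3/2$ whenever σ(s) ≠ 0. For the remaining elements choose very small values $g(o_s)$. Do this so that, for any two of them, $g(o_s)+g(o_{s'})$ is zero if their pair has state 0, negative if it has state Y₁ or Y₂, and positive otherwise. This is possible because the pairwise sums of three numbers can be prescribed independently. The horizontal gradient of g has length at most √3/2 plus a small error. Choose a nonzero vertical component so that |∇g| = 1.

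In both situations, the number γ of Lemma 3 is positive for pairs of state X₁, X₂ or 1. It is negative for pairs of state Y₁ or Y₂, and zero for pairs of state 0. We always have γ > −1. Choose the $\theta_s$ so that

$$
\omega=\begin{cases}-|\gamma|-1&\text{for pairs of state }0,\ X_1,\ Y_1,\\ 0&\text{for pairs of state }X_2,\ Y_2,\\ \gamma+1&\text{for pairs of state }1.\end{cases}
$$

By Lemma 3 all states are now correct, except that singletons required to have state X₂ have state X₁.

For each such s, replace $f_s$ by

$$\tilde f_s=(1-2\kappa)f_y+2\kappa f_s .$$

This leaves $N^y_s$ unchanged. With $r=|\xi-o_s|$ we have g ≥ 3/2 − r. Hence, uniformly in ξ,

$$\frac{\tilde f_s-f_x}{2\kappa}=(1-\kappa)g+r^2-1+\kappa\theta_s\ \ge\ r^2-r+\tfrac12-O(\kappa)\ >\ 0 .$$

So $N^x_s$ becomes empty and {s} acquires state X₂. No other state changes, since every larger T containing s already had $N_T^x=\emptyset$.

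It remains to check that each element of S, say a, is exposed. Let p and γ belong to the pair {b, c}. By (2), there is a point p + O(κ) at which $f_b=f_c=\kappa\omega+O(\kappa^2)$. At that point the functions of x, y, b, c, modified or not, are at most κ(|γ| + 1) + O(κ²). On the other hand,

$$f_a=2+O(\kappa),\qquad \tilde f_a=\kappa(\gamma+4)+O(\kappa^2).$$

Since γ > −1, the element a is exposed whether or not its function was modified.

**Case II: some singleton has state 1, or one singleton has an X-state and another a Y-state.**

We may assume σ(∅) ∈ {0, X₁}. Write ξ = (t, η) ∈ ℝ × ℝ². Put $(f_x,f_y)=(-2t,2t)$ if σ(∅) = 0, and $(f_x,f_y)=(-3,5)$ otherwise. We use

$$f_s=(t-m_s)^2+|\eta-q_s|^2+\beta_s$$

with non-collinear points $q_s$, so that (E) applies.

If all members of a nonempty set T have $m_s=2$, then

$$\min_\eta\max_{s\in T}f_s=(t-2)^2+\beta_T,\qquad\text{where}\quad \beta_T=\min_\eta\max_{s\in T}\big(|\eta-q_s|^2+\beta_s\big).$$

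Comparison with ∓2t gives the following states.

| $\beta_T$ | (−∞, −4) | (−4, −3) | (−3, 5) | (5, ∞) |
|---|---|---|---|---|
| State | 0 | X₁ | X₂ | 1 |

Taking $m_s=-2$ exchanges X and Y. When $(f_x,f_y)=(-3,5)$, only the last three columns are needed, and they remain valid. Use the table to give all singletons their required states.

By monotonicity, a set containing an element of state 1, or elements with both an X-state and a Y-state, has state 1 in the geometry and in the model. This covers S and at least one pair. Call the other pairs *undecided*. Any pair has state 1 in the model once its two points $q_s$ are far enough apart.

*Suppose that at most one pair T is undecided.* If T requires state 1, move its points far apart. Otherwise T and its two singletons have states in one chain, so we may give both elements the same $m_s$. As the distance between their points grows from 0 to ∞, $\beta_T$ varies continuously from $\max_{s\in T}\beta_s$ to ∞. Some positive distance therefore gives the required state. Put the third point off the line through the first two.

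*Suppose that two pairs are undecided.* After relabelling, a has an X-state, b has a Y-state, and σ(c) = 0. Take $m_c=0$ and $q_c=0$, and put $q_a,q_b$ at distance 1 on perpendicular rays from the origin. Take $\beta_c<0$ so negative that $N^v_c$ contains $N^v_a$ and $N^v_b$ for v = x, y. Then c has state 0, and {a, c} and {b, c} have the states of a and b respectively.

If {a, c} requires state 1, move $q_a$ far along its ray. The only other change that can be required is from X₁ to X₂. In that case consider

$$M=\max_\xi\big(f_x-\max(f_a,f_c)\big).$$

As $q_a$ moves outward, M passes continuously from positive to negative values. Stop at M = 0, so that x ∈ cl(a, c). At a maximizing point,

$$0\ge f_a-f_x=(t-1)^2+3+\beta_a .$$

Since $\beta_a>-4$, this forces t > 0. There $f_y>f_x=\max(f_a,f_c)$, so the state is X₂. Treat b symmetrically and independently.

### 5.3 Two extreme elements

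Let S = {a, b}, and let I = {x, y, z} be the inner elements. For W ⊆ I and s ∈ S put

$$\varphi(W)=\operatorname{cl}(W),\qquad \varphi_s(W)=\operatorname{cl}(W\cup s)\cap I .$$

We need a model that induces φ, $\varphi_a$ and $\varphi_b$, has cl(a, b) = E, and exposes a and b.

The six linear orders of I correspond to six open *chambers* of ℝ³, arranged cyclically around the line ℝ(1, 1, 1). Up to isomorphism there are six convex geometries on three elements:

- the free geometry, in which all sets are closed, with six compatible orders;
- three collinear points, with four;
- the down-set geometries of the four posets other than the antichain, with three, two, two and one.

In each case the compatible chambers are consecutive.

**The inner functions.** Define $F=(f_x,f_y,f_z)$ as follows. If φ is free, let F(ξ) = ξ.

Otherwise choose A and B in the first and last φ-compatible chambers. Since there are at most four such chambers, we can arrange that the angle from A to B around the axis, measured through those chambers, is less than π. Let F(ξ) = A + |ξ|²B. The preimages of the compatible chambers are consecutive concentric shells, the first a ball and the last unbounded. The other chambers have empty preimage.

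In both cases F induces φ. Call the nonempty preimages of chambers *regions*.

**The outer functions.** For each s ∈ S we choose a closed ball or point $D_s$, with centre $o_s$, and a function $f_s$ depending on a large parameter α.

*Suppose first that $\varphi_s(\emptyset)=\emptyset$.* Then $\varphi_s$ is a convex geometry on I. Its compatible chambers are consecutive, and they are also φ-compatible. Choose a ball $D_s$ of radius $r_s>0$ such that it, and every ball sufficiently close to it, meets exactly the corresponding regions.

For shells, take a diameter on a ray from the origin, with its ends in the first and last required shells. In the free case, use a ball centred on the axis if all six regions are required. If at most four are required, inscribe a ball in a wedge of angle less than π whose faces lie in the first and last required chambers.

Put $f_s=\alpha(|\xi-o_s|^2-r_s^2)$. As α → ∞, each $N^v_s$ is an open ball tending to $D_s$. The strict orders occurring in it are then exactly the $\varphi_s$-compatible ones, so the model induces $\varphi_s$.

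*Suppose instead that $J=I\setminus\varphi_s(\emptyset)$ has at most two elements.* Choose a point $o_s\ne0$ as follows, and let $D_s=\{o_s\}$.

- If J = ∅, choose any point.
- If J = {v}, then I ∖ v is φ-closed. Choose $o_s$ in a region where v is on top.
- If J = {v, w}, let u be the third element. The set {u} is $\varphi_s$-closed, and by anti-exchange so is at least one of {u, v}, {u, w}. Each such closed pair gives a φ-compatible order having that pair and {u} as down-sets. If there is one such order, choose $o_s$ in its region. If there are two, choose $o_s$ on the common boundary of their regions, where $f_v=f_w>f_u$.

Choose $\beta_s$ strictly below $f_v(o_s)$ for v ∈ J, and strictly above $f_v(o_s)$ for v ∈ I ∖ J. Put $f_s=\alpha|\xi-o_s|^2+\beta_s$. For large α, the set $N^v_s$ is empty if v ∉ J, and is a tiny neighbourhood of $o_s$ if v ∈ J. Again the model induces $\varphi_s$.

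**Combining a and b.** We can choose $D_a$ and $D_b$ disjoint. In the free case, translate one of them along (1, 1, 1). In the shell case, put them on opposite rays, avoiding the origin.

For large α we then have $N_a^v\cap N_b^v=\emptyset$ for every v ∈ I, so cl(a, b) = E. Moreover, $f_a$ is strictly largest at $o_b$, and $f_b$ is strictly largest at $o_a$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem D

The argument refines Song's use of support functions and intervals [13].

If x ⊆ y, take T = ∅ and T′ = S. The case y ⊆ x is symmetric.

Otherwise $\{h_x>h_y\}$ is an open arc with distinct endpoints p, q. Let Γ be its closure, and let Γ′ be the other closed arc with these endpoints. Then $h_x\ge h_y$ on Γ and $h_x\le h_y$ on Γ′.

For s ∈ S put $A_s=\{h_s\ge h_x\}$ and $A'_s=\{h_s\ge h_y\}$. These sets are connected or empty, and each of the two families covers the circle. Choose an inclusion-minimal T such that the $A_s$, s ∈ T, cover Γ. Choose an inclusion-minimal T′ such that the $A'_s$, s ∈ T′, cover Γ′. Then x ⊆ [T ∪ {y}] and y ⊆ [T′ ∪ {x}].

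Let s ∈ T ∩ T′. The set $A_s$ meets Γ. It also meets Γ′, because it contains the nonempty set $A'_s\cap\Gamma'$. Being connected, it contains p or q. Consequently $\Gamma\setminus A_s$ is an interval of Γ, possibly empty.

Among any three intervals of a line, one contains the intersection of the other two. So if T ∩ T′ had three elements, one of them could be removed from T. Hence |T ∩ T′| ≤ 2. It follows that |T| + |T′| ≤ n + 2, and the smaller set has at most ⌊n/2⌋ + 1 elements.

*Sharpness.* Let S be the vertex set of a regular n-gon circumscribed about the unit circle. Each vertex has an open arc of directions, of length 2π/n, on which all other vertices have support function less than 1.

Let x and y be the discs of radius 1 − ε centred at εe and −εe, where e is a generic unit vector. The half-circle $\{h_x>h_y\}$ meets at least ⌊n/2⌋ + 1 of the arcs. For small ε, each of those arcs contains a direction in which $h_x$ exceeds $h_y$ and the support functions of all the other vertices. Its vertex must therefore belong to T. The same argument applies to y and T′. ∎

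Finally, we check the hypothesis of Theorem D for discs and positive homothets. There $h_v-h_w$ is either linear or equal to $\pm h_L$ for a convex body L. The linear case is clear. Otherwise, $\{h_L<0\}$ and $\{h_L\le0\}$ are the traces on the circle of convex cones containing no line. These sets and their complements are therefore connected or empty.

## 7. Remaining questions

We have not determined which of 6, 7, 8 equals ρ; it is proposed in [1] that ρ > 6. We also do not know whether ℝ³ can replace ℝ⁴ in Theorem B(1). By [2], ℝ² cannot.
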